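\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\z}{\zeta}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{On the Least Area of a Minimal Torus in $S^3$\\ of Given Spectral Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal torus in the 3-sphere determines a hyperelliptic curve, whose genus $g$ is called its spectral genus. Carberry showed that every $g$ occurs, and Carberry and Schmidt that the curves which occur are dense. Neither argument controls the size of the tori. We show that the least area of a minimal torus of spectral genus $g$ is $\frac{\pi}{2}g^2+O(g)$. More precisely, it lies between $\frac{\pi}{2}(g+1)(g+2)$ and $\frac{\pi}{2}(g+6)^2$. The upper bound comes from a classification of the smooth spectral curves with real branch points by pairs of integer vectors. The lower bound doubles the leading coefficient in an estimate of Ferus, Leschke, Pedit and Pinkall. The classification also yields at least $p(N)$ distinct minimal tori of area less than $4\pi(N+4)$, where $p$ is the partition function.
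\end{abstract}

\section{Introduction}

A conformal immersion of a Riemann surface into the unit sphere $S^3$ is minimal exactly when it is harmonic. By a \emph{minimal torus} we mean such an immersion $f:\C/\Gamma\to S^3$, and by its area we mean the area of the induced metric. The work of Hitchin~\cite{Hi}, Pinkall and Sterling~\cite{PS} and Bobenko~\cite{Bo} describes these maps by algebraic geometry. Each of them has a hyperelliptic \emph{spectral curve}, whose arithmetic genus $g$ is the \emph{spectral genus} of $f$. Conversely, a hyperelliptic curve gives rise to tori provided that certain abelian integrals on it are integers.

These integrality conditions are the obstacle to existence. For constant mean curvature tori in $\R^3$ they were solved by Ercolani, Kn\"orrer and Trubowitz~\cite{EKT} and by Jaggy~\cite{Ja}. Carberry~\cite{C1,C2} proved that for each $g>0$ there are countably many rectangular minimal tori in $S^3$ of spectral genus $g$. Carberry and Schmidt~\cite{CS} then showed that, for each fixed mean curvature, the spectral curves of tori in $S^3$ are dense among all smooth curves of the appropriate form. The period-preserving deformations of such curves have recently been studied further in~\cite{HOS,Og}. The existence proofs show that a period map is locally invertible and then use the density of the rational numbers. They do not say which integers occur, and so they give no bound on the area.

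In the other direction, Ferus, Leschke, Pedit and Pinkall~\cite{FLPP} (see also \cite[Corollary~7]{Ta}) used their quaternionic Pl\"ucker formula to prove that the area is at least $\frac{\pi}{4}(g+2)^2$ for even $g$, and at least $\frac{\pi}{4}((g+2)^2-1)$ for odd $g$. Let $A_g$ be the infimum of the areas of minimal tori of spectral genus $g$. We know of no earlier upper bound for the growth of $A_g$. Here we determine its asymptotics.

\begin{thm}\label{thm:main}
Every minimal torus in $S^3$ of spectral genus $g$ has area at least $\frac{\pi}{2}(g+1)(g+2)$. For every $g\ge0$ there is a rectangular minimal torus of area less than $\frac{\pi}{2}(g+6)^2$ whose spectral curve is smooth of genus $g$. Hence
\[
A_g=\frac{\pi}{2}\,g^2+O(g).
\]
\end{thm}

We do not determine the term of order $g$. The tori in Theorem~\ref{thm:main} belong to a family with a combinatorial description.

\begin{thm}\label{thm:part}
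Take a partition of an integer $N\ge0$ into parts of size at least $2$, with $h$ different sizes. Put $g=2h-1$ if $2$ is a part, and $g=2h$ otherwise. Then there is a rectangular minimal torus in $S^3$ whose spectral curve is smooth of genus $g$ and whose area lies strictly between $4\pi N$ and $4\pi(N+4)$. Different partitions give different spectral curves.
\end{thm}

For each $g>0$ there are infinitely many such partitions, so this contains Carberry's theorem. It also gives a count.

\begin{cor}\label{cor:count}
There are at least $p(N)$ minimal tori in $S^3$ of area less than $4\pi(N+4)$, no two of which have congruent finite covers. In particular, the number of such tori of area at most $A$ is at least $\exp\big((\sqrt{\pi/6}-o(1))\sqrt A\,\big)$.
\end{cor}

Following \cite{EKT} and \cite{C1}, we work with curves that have an additional symmetry, and pass to two quotient curves $C_\pm$. The difference is that we take all the branch points to be real. The two differentials are then of the kind used by Marchenko and Ostrovskii~\cite{MO} for Hill's equation, and the maximum principle shows that the period map is proper. An isoperiodic deformation argument, as in \cite{GS,KSS,CS}, shows that it is a local diffeomorphism. It is therefore a global one, and \emph{every} choice of positive integers is realised exactly once. A related problem of matching two Schwarz--Christoffel maps appears in the work of Weber and Wolf~\cite{WW}.

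For the lower bound we use, as in \cite{FLPP}, the solutions of a Dirac equation that come from the branch points. The new step is to apply the Pl\"ucker inequality to solutions of polynomial growth on the plane, and not just to periodic ones. The count involved was suggested by the genus bound of Treibich and Verdier~\cite{TV} for elliptic solitons.

\section{Algebro-Geometric Description}

This section recalls what we need from \cite{Hi}, in the form summarised in \cite[Chapter~2]{C1}, and from \cite{Bo}.

Let $f:\C/\Gamma\to S^3$ be a minimal torus. Its Hopf differential is a non-zero constant. We may thus scale the coordinate $\z$ so that the induced metric is $4e^{2u}|d\z|^2$, where $u$ is real-analytic and $u_{\z\bar\z}+2\sinh2u=0$. Write $\partial=\partial/\partial\z$, and $dA$ for Lebesgue measure. Integrating the equation for $u$ gives
\begin{equation}\label{eq:area}
\Area(f)=4\int_{\C/\Gamma}e^{2u}\,dA=4\int_{\C/\Gamma}e^{-2u}\,dA.
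\end{equation}
Hitchin associates to $f$ a family of flat $SL(2,\C)$ connections depending on $x\in\C^*$, which are trivial at $x=\pm1$. After tensoring with a flat $\Z_2$-bundle, and in a suitable frame, their parallel sections are the solutions $\phi=(\phi_1,\phi_2)$ of
\begin{align}
\bar\partial\phi_1&=-e^{-u}\phi_2, & \partial\phi_2&=e^{-u}\phi_1,\label{eq:lax1}\\
\partial\phi_1&=-u_\z\phi_1+x^{-1}e^u\phi_2, & \bar\partial\phi_2&=-xe^u\phi_1-u_{\bar\z}\phi_2.\label{eq:lax2}
\end{align}
Let $H_\gamma(x)\in SL(2,\C)$ be the holonomy of this system along $\gamma\in\Gamma$, based at $\z=0$. Thus $H_\gamma(1)=H_\gamma(-1)=\pm I$.

The matrices $H_\gamma(x)$ commute and are not all identically scalar. So near any $\alpha\in\C^*$ we can write
\begin{equation}\label{eq:xi}
H_\gamma(x)=t_\gamma(x)I+s_\gamma(x)\xi(x),\qquad \operatorname{tr}\xi=0,\quad \xi(\alpha)\ne0,
\end{equation}
with $t_\gamma$, $s_\gamma$ and $\xi$ holomorphic. The order of vanishing of $\det\xi$ at $\alpha$ measures the order to which the two eigenlines coincide there. The spectral curve is
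\[
X:\quad y^2=xQ(x),
\]
where $Q$ is a polynomial with $Q(0)\neq0$ that vanishes at each $\alpha\in\C^*$ to the same order as $\det\xi$. Its degree is $2g$. Its zeros are symmetric under $x\mapsto1/\bar x$, and none lies on the unit circle. The curve is unchanged on passing to a finite cover of the torus. Isometries of $S^3$ and reparametrisations alter its branch points at most by $x\mapsto\pm x$ or $x\mapsto\pm\bar x$.

Now let $X$ be any smooth curve of this form. Let $\sigma$ be the hyperelliptic involution, and let $\rho$ be the lift of $x\mapsto1/\bar x$ that fixes the points over the unit circle. Denote by $\Lambda(X)$ the group of nowhere-vanishing holomorphic functions $\mu$ on the part of $X$ over $\C^*$ such that:
\begin{enumerate}
\item the differential $\Theta=\frac{1}{2\pi\im}\,d\log\mu$ has at most double poles over $x=0,\infty$, has no residues, and satisfies $\rho^*\Theta=\bar\Theta$;
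\item $\mu\,\sigma^*\mu=1$;
\item $\mu=1$ at the four points over $x=\pm1$.
\end{enumerate}

\begin{thm}[Hitchin {\cite[Theorems 8.1 and 8.20]{Hi}}]\label{thm:hitchin}
If $X$ is the spectral curve of a minimal torus $\C/\Gamma$, then the eigenvalues $\mu_\gamma$ of the holonomy of Hitchin's connections embed $\Gamma$ in $\Lambda(X)$. The principal part of $d\log\mu_\gamma$ at $x=0$ is a fixed non-zero multiple of $\gamma$.

Conversely, let $\mu,\nu\in\Lambda(X)$, and suppose that the principal parts of $d\log\mu$ and $d\log\nu$ are linearly independent over $\R$. Then there is a minimal torus with spectral curve $X$ for which $\mu$ and $\nu$ are the eigenvalues along a basis of $\Gamma$.
\end{thm}

Hitchin also expressed the energy in terms of these data. We derive the formula in order to fix the constant.

\begin{lemma}\label{lem:res}
Suppose that $X$ is smooth, and that $\mu,\nu$ are the eigenvalues along a basis $\gamma_1,\gamma_2$ of $\Gamma$. Then
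\[
\Area(f)=2\,\big|\Res(\log\mu\;d\log\nu)\big|,
\]
where the residue is taken at the point of $X$ over $x=0$.
\end{lemma}

\begin{proof}
Use the local coordinate $\epsilon=\sqrt x$. Let $\phi$ be the common eigensolution, and put $r=\phi_2/\phi_1$, a periodic function of $\z$. By \cite{Hi} the eigenline extends holomorphically to $\epsilon=0$, smoothly in $\z$. There it is the kernel of the Higgs field, which is the line $r=0$. Equations \eqref{eq:lax1} and \eqref{eq:lax2} give
\[
\partial r=e^{-u}+u_\z r-\epsilon^{-2}e^ur^2,
\]
so $r=\epsilon e^{-u}+O(\epsilon^2)$ for one choice of the sign of $\epsilon$. Hence
\[
d\log\phi_1=(-u_\z+\epsilon^{-2}e^ur)\,d\z-e^{-u}r\,d\bar\z=\epsilon^{-1}d\z+\beta_0+\epsilon\beta+O(\epsilon^2),
\]
where $\beta_0$ and $\beta$ are closed periodic $1$-forms, and the $(0,1)$-part of $\beta$ is $-e^{-2u}d\bar\z$. Integrating along $\gamma_1$ and $\gamma_2$ gives $\log\mu$ and $\log\nu$, up to constants. The residue is therefore
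\[
\gamma_1\int_{\gamma_2}\beta-\gamma_2\int_{\gamma_1}\beta=\pm\int_{\C/\Gamma}d\z\wedge\beta .
\]
This has modulus $2\int e^{-2u}dA$, and we conclude by \eqref{eq:area}.
\end{proof}

\section{Real Branch Points}

For integers $0\le k\le g$ define two subsets of $\{0,\dots,g\}$ by
\begin{align*}
I_+&=\{k\}\cup\{i<k: i\text{ even}\}\cup\{i>k: g-i\text{ odd}\},\\
I_-&=\{k\}\cup\{i<k: i\text{ odd}\}\cup\{i>k: g-i\text{ even}\}.
\end{align*}
They cover $\{0,\dots,g\}$ and meet only in $k$. We shall deduce Theorem~\ref{thm:part} from the following classification.

\begin{thm}\label{thm:class}
Consider the smooth spectral curves of minimal tori that have genus $g$ and whose finite branch points are all real, $2k$ of them being negative. These curves are in bijection with the pairs of primitive vectors of positive integers
\[
m=(m_i)_{i\in I_+},\qquad n=(n_j)_{j\in I_-}.
\]
The least area of a torus with the spectral curve corresponding to $(m,n)$ is
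\[
4\pi\kappa\Big(\sum_{i\in I_+,\ j\in I_-,\ i<j}m_in_j+\theta\,m_kn_k\Big)
\]
for some $\theta\in(0,1)$. Here $\kappa=1$ if $m_k$ and $n_k$ are both even, and $\kappa=2$ otherwise.
\end{thm}

\subsection{The Quotient Curves}

Let $M_{g,k}$ be the set of real sequences $e=(e_0<e_1<\dots<e_{g+1})$ with $e_k=-2$ and $e_{k+1}=2$. The curves in question are among the curves
\[
X(e):\quad y^2=x\prod_{l\ne k,k+1}(x^2-e_lx+1),\qquad e\in M_{g,k}.
\]
In the coordinate $z=x+x^{-1}$ the unit circle becomes the interval $[e_k,e_{k+1}]$. Put $J_i=[e_i,e_{i+1}]$ and
\[
E_+=[e_{g+1},\infty)\cup\bigcup_{i\in I_+}J_i,\qquad E_-=(-\infty,e_0]\cup\bigcup_{i\in I_-}J_i .
\]
On either side of $J_k$ the intervals belong alternately to $E_+$ and $E_-$, whilst $J_k$ belongs to both. We shall use the following consequences.
\begin{enumerate}
\item $E_+\cup E_-=\R$, $\min E_+=e_0$ and $\max E_-=e_{g+1}$.
\item Every $e_l$ lies in both sets. If $l\ne k,k+1$, it is an endpoint of both.
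\item The bounded gaps of $E_\pm$ are the interiors of the $J_i$ with $i\in I_\mp\setminus\{k\}$. If there are $h_\pm$ of them, then $h_++h_-=g$.
\end{enumerate}

Let $P_\pm$ be the monic polynomial whose zeros are the $2h_\pm+1$ endpoints of $E_\pm$. Define
\[
C_\pm:\quad w^2=\pm P_\pm(z),\qquad\qquad \Omega_\pm=\frac{p_\pm(z)\,dz}{w}.
\]
Here $p_\pm$ is the monic real polynomial of degree $h_\pm$ for which $\Omega_\pm$ has integral zero over each bounded gap of $E_\pm$. A real polynomial satisfying these integral conditions has a zero in each gap, so it vanishes identically if its degree is less than $h_\pm$. Thus $p_\pm$ exists, is unique, and has one simple zero in each gap and no others. In particular
\begin{equation}\label{eq:coprime}
p_+\text{ and }p_-\text{ are coprime, and neither vanishes at any }e_l .
\end{equation}

On the closed upper half-plane put
\[
F_+(z)=\int_{e_0}^z\Omega_+,\qquad F_-(z)=\int_{e_{g+1}}^z\Omega_-,
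\]
with the branches for which $F_+'>0$ near $+\infty$ and $F_-'<0$ near $-\infty$. The derivative $F_\pm'$ is real on $E_\pm$ and imaginary on the rest of the real line. It has constant sign on $E_\pm$, since both $p_\pm$ and $w$ change sign across a gap. By the gap conditions, $F_\pm$ is real on $E_\pm$.

Let $\lambda_\pm$ be the measure $|\Omega_\pm|$ on $E_\pm$. For real $z$ we have
\begin{equation}\label{eq:ReF}
\Re F_+(z)=\lambda_+((-\infty,z]),\qquad \Re F_-(z)=\lambda_-([z,\infty)).
\end{equation}
For $0\le i\le g$ put $a_i=\lambda_+(J_i)$ and $b_i=\lambda_-(J_i)$. These are positive for $i\in I_+$ and $i\in I_-$ respectively, and zero otherwise. Then
\begin{equation}\label{eq:corners}
F_+(e_l)=\sum_{i<l}a_i,\qquad F_-(e_l)=\sum_{j\ge l}b_j .
\end{equation}
The homology of $C_\pm$ is generated by the cycles over the bounded gaps and the bounded components of $E_\pm$. So the periods of $\Omega_+$ are integer combinations of the $2a_i$, and those of $\Omega_-$ are integer combinations of the $2b_j$.

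Near infinity there are convergent expansions with real coefficients
\begin{equation}\label{eq:exp}
F_+=2z^{1/2}\Big(1+\frac{c_+}{z}+\cdots\Big),\qquad F_-=-2\im\,z^{1/2}\Big(1+\frac{c_-}{z}+\cdots\Big).
\end{equation}
There is no constant of integration, because each $F_\pm$ is real near one end of the real line and imaginary near the other.

\subsection{The Period Map}

Let $\Delta_\pm$ be the open simplex of positive vectors indexed by $I_\pm$, modulo scaling. Its dimension is $h_\mp$.

\begin{prop}\label{prop:period}
The map
\[
\Pi:M_{g,k}\to\Delta_+\times\Delta_-,\qquad e\mapsto([a],[b]),
\]
is a diffeomorphism.
\end{prop}

Both spaces are diffeomorphic to $\R^g$, and $\Pi$ is smooth. A proper local diffeomorphism between them is a covering map, and hence a diffeomorphism. So it suffices to prove the next two lemmas, in which we may assume $g\geq1$.

\begin{lemma}
The differential of $\Pi$ is everywhere injective.
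\end{lemma}

\begin{proof}
Let $\dot e$ lie in its kernel. Along a path with tangent vector $\dot e$, multiply $\Omega_\pm$ by positive factors, initially equal to $1$, so that $\sum a_i$ and $\sum b_j$ stay constant. Then every rescaled $a_i$ and $b_j$ has derivative zero.

Let $\dot\Omega_\pm$ be the derivative of the rescaled differential at fixed $z$. It is odd under $w\mapsto-w$, and its poles are at most double and lie at branch points. It therefore has no residues. Its periods vanish, so it is the differential of an odd meromorphic function with at most simple poles at the branch points. That is,
\[
\dot\Omega_\pm=d\Big(\frac{r_\pm(z)}{w}\Big),\qquad r_\pm\text{ a polynomial of degree at most }h_\pm+1 .
\]
We claim that
\begin{equation}\label{eq:r}
r_\pm(e_l)=-\dot e_l\,p_\pm(e_l)\qquad\text{for }l=0,\dots,g+1 .
\end{equation}

Suppose first that $e_l$ is an endpoint of $E_\pm$. The polar parts of the two sides of the equation for $\dot\Omega_\pm$ are those of
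\[
\frac{\dot e_l\,p_\pm(e_l)}{2(z-e_l)}\frac{dz}{w}\qquad\text{and}\qquad-\frac{r_\pm(e_l)}{2(z-e_l)}\frac{dz}{w},
\]
which gives \eqref{eq:r}.

Otherwise $l\in\{k,k+1\}$, so that $\dot e_l=0$. Join the two points of $C_\pm$ over $e_l$ by a path that runs round an endpoint of the component of $E_\pm$ containing $e_l$. Up to sign, the integral of $\Omega_\pm$ along this path is twice a sum of $a_i$'s or of $b_j$'s. Hence the integral of $\dot\Omega_\pm$ is zero, and $r_\pm(e_l)=0$. This proves the claim.

The polynomial $r_+p_--r_-p_+$ has degree at most $g+1$. By \eqref{eq:r} it has $g+2$ zeros, so it vanishes identically. By \eqref{eq:coprime} we then have $r_\pm=\ell\,p_\pm$ for a polynomial $\ell$ of degree at most one, and $\ell(e_l)=-\dot e_l$ for all $l$. Since $\dot e_k=\dot e_{k+1}=0$, we get $\ell=0$ and $\dot e=0$.
\end{proof}

\begin{lemma}
The map $\Pi$ is proper.
\end{lemma}

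\begin{proof}
The measures $\lambda_\pm$ make sense for any increasing sequence $e$, and an increasing affine change of $z$ only rescales them. We may therefore normalise by $e_0=0$ and $e_{g+1}=1$ instead. This identifies $M_{g,k}$ with the open simplex of lengths $|J_0|,\dots,|J_g|$. We claim that
\begin{equation}\label{eq:est}
|J_i|\le\lambda_\pm(J_i)\le\frac{2\sqrt2\,\pi}{\log(1/|J_i|)}\qquad\text{for }i\in I_\pm .
\end{equation}
The reflection $z\mapsto1-z$ reduces the claim for $E_-$ to that for $E_+$.

Put $G=\Im F_+$ in the upper half-plane, and extend it by $G(\bar z)=G(z)$. Then $G$ is continuous, vanishes on $E_+$, and is harmonic elsewhere. Its distributional Laplacian is $2\lambda_+$. For real $c$, the function $G_c=2|\Im\sqrt{z-c}\,|$ is non-negative and subharmonic. It vanishes on $[c,\infty)$ and is harmonic elsewhere. By \eqref{eq:exp}, $G-G_c\to0$ at infinity. Since $[1,\infty)\subset E_+\subset[0,\infty)$, the maximum principle on $\C\setminus E_+$ gives
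\[
G_0\le G\le G_1 .
\]

At an interior point $z$ of $J_i$ both $G_0$ and $G$ vanish. Comparing normal derivatives gives $F_+'(z)\ge z^{-1/2}\ge1$, which is the first inequality in \eqref{eq:est}. Jensen's formula on the unit disc about $z$ gives
\[
\frac1\pi\,\lambda_+(J_i)\log\frac1{|J_i|}\le\frac1{2\pi}\int_0^{2\pi}G(z+e^{\im\,t})\,dt\le2\sqrt2,
\]
which is the second.

Now take a sequence on which $\Pi$ stays in a compact set, and pass to a subsequence on which all the lengths $|J_i|$ converge. The ratios $a_i/a_{i'}$ with $i,i'\in I_+$ are bounded. So by \eqref{eq:est}, either all or none of the lengths indexed by $I_+$ tend to zero. The same holds for $I_-$. Because $k$ belongs to both sets, either all or none of the $g+1$ lengths tend to zero. Their sum is $1$, so none does, and the subsequence converges in $M_{g,k}$.
\end{proof}

\subsection{Periodicity and Area}

On $X=X(e)$ we have $z\mp2=(x\mp1)^2/x$ and $\prod_{l\ne k,k+1}(z-e_l)=y^2/x^{g+1}$. Hence
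\[
P_\pm(z)=\left(\frac{(x-1)^\delta(x+1)^{\delta'}y}{x^{h_\pm+1}}\right)^2
\]
for suitable $\delta,\delta'\in\{0,1\}$ depending on the sign. This defines double covers $q_\pm:X\to C_\pm$. They commute with the hyperelliptic involutions and are unramified over $z=\infty$.

Lift the closed upper half of the $z$-plane to a region $D\subset X$ lying over a half of the disc $|x|\le1$. Choose the signs in $q_\pm$ so that $\Theta_\pm=q_\pm^*\Omega_\pm$ equals $dF_\pm$ on $D$. The differentials $\Theta_\pm$ have double poles over $x=0,\infty$, no residues, and real periods. Since $[-2,2]\subset E_+\cap E_-$, they are real along the fixed curves of $\rho$, and so $\rho^*\Theta_\pm=\bar\Theta_\pm$. By \eqref{eq:exp}, their principal parts at $x=0$ differ by the factor $-\im$.

\begin{prop}\label{prop:close}
The equation $d\log\mu=\pi\im\,(s\Theta_++t\Theta_-)$ identifies $\Lambda(X)$ with the group
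\[
\{(s,t)\in\R^2:\ sa_i,\,tb_i\in\Z\text{ for all }i,\quad sa_k+tb_k\in2\Z\}.
\]
\end{prop}

\begin{proof}
Let $\mu\in\Lambda(X)$. Choose real $s,t$ such that $s\Theta_++t\Theta_-$ and $\frac1{\pi\im}d\log\mu$ have the same principal part at $x=0$. By the symmetry $\rho$, they also have the same principal part at $x=\infty$. Their difference is holomorphic with real periods, so it is zero.

By \eqref{eq:exp}, the functions $F_\pm$ continue to $\sigma$-odd functions near $x=0$. The condition $\mu\,\sigma^*\mu=1$ therefore gives
\[
\mu=\pm\exp\big(\pi\im\,(sF_++tF_-)\big)\quad\text{on }D .
\]
The point of $D$ over $e_l$ is fixed by $\sigma$ if $l\ne k,k+1$, and then $\mu^2=1$ there. If $l=k,k+1$, then $\mu=1$ there. By \eqref{eq:corners}, the numbers
\[
N_l=s\sum_{i<l}a_i+t\sum_{j\ge l}b_j\qquad(0\le l\le g+1)
\]
are thus integers, and $N_{k+1}-N_k$ is even. Now $N_{l+1}-N_l=sa_l-tb_l$, and for $l\ne k$ one of $a_l,b_l$ is zero. So $sa_l$ and $tb_l$ are integers for $l\ne k$. Next, $N_0=t\sum_jb_j$ shows that $tb_k$ is an integer. Finally, $sa_k-tb_k$ is even, which gives the remaining conditions.

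Conversely, let $(s,t)$ belong to the stated group. Then
\[
\mu_+=\exp\Big(\pi\im\,s\int_{e_0}\Omega_+\Big),\qquad \mu_-=\exp\Big(\pi\im\,t\int_{e_{g+1}}\Omega_-\Big)
\]
are single-valued on the affine parts of $C_+$ and $C_-$. Each is inverted by the hyperelliptic involution, and each takes the value $1$ or $-1$ over every $e_l$. The product $q_+^*\mu_+\cdot q_-^*\mu_-$ equals $(-1)^{N_l}$ at all the points over $e_l$. Since $N_k$ and $N_{k+1}$ have the same parity, $(-1)^{N_k}$ times this product lies in $\Lambda(X)$.
\end{proof}

By Theorem~\ref{thm:hitchin}, the lattices of the minimal tori with spectral curve $X$ are exactly the rank two subgroups $\Gamma\subset\Lambda(X)\subset\R^2$. The principal part of $s\Theta_++t\Theta_-$ is a fixed multiple of $s-\im\,t$. Such a torus is therefore conformal to $\R^2/\Gamma$ with the Euclidean metric.

\begin{prop}\label{prop:area}
A minimal torus with spectral curve $X(e)$ and lattice $\Gamma\subset\R^2$ has area $4\pi S\operatorname{covol}(\Gamma)$, where
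\[
S=\sum_{i<j}a_ib_j+\theta\,a_kb_k
\]
for some $\theta=\theta(e)\in(0,1)$.
\end{prop}

\begin{proof}
Define $S=(\lambda_+\times\lambda_-)\{(z,z'):z<z'\}$. Both measures have positive density in the interior of $J_k$, and they share no other interval. So $S$ has the stated form.

Put $c=c_+-c_-$. By \eqref{eq:exp},
\[
F_+\,dF_-=-2\im\,\big(1+c/z+O(z^{-2})\big)\,dz .
\]
The integral of this form over the upper semicircle from $R$ to $-R$ has real part $2\pi c+O(1/R)$. At almost every real point, either $F_+$ or $dF_-$ is real, because $E_+\cup E_-=\R$. On the real line we thus have
\[
\Re(F_+\,dF_-)=\Re F_+\;d\Re F_- ,
\]
and by \eqref{eq:ReF} the integral of this is $-S$. The singularities at the $e_l$ are integrable, so Cauchy's theorem gives $S=2\pi c$.

A small loop in $X$ about $x=0$ winds twice about $z=\infty$. Hence the residue of $F_+dF_-$ at that point has modulus $4c=2S/\pi$. The residue pairing in Lemma~\ref{lem:res} is bilinear and skew, so
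\[
\Area(f)=2\pi^2\operatorname{covol}(\Gamma)\cdot\frac{2S}{\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:close}, $\Lambda(X(e))$ has rank two if and only if $a$ and $b$ are each proportional to an integer vector. By Proposition~\ref{prop:period}, each pair $(m,n)$ of primitive positive vectors arises in this way from exactly one $e$. Write $m=s_0a$ and $n=t_0b$. Then $\Lambda(X(e))$ has index $\kappa$ in $s_0\Z\times t_0\Z$, so its covolume is $\kappa s_0t_0$. Now apply Proposition~\ref{prop:area}.
\end{proof}

As a check, take $g=0$. Then $F_\pm=2\sqrt{2\pm z}$, so $a_0=b_0=4$ and $S=4\pi$. Thus $\theta=\pi/4$ and $\kappa=2$, and we recover the area $2\pi^2$ of the Clifford torus.

\subsection{Odd and Even Genera}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Let the part sizes be $\ell_1>\dots>\ell_h\ge2$, with multiplicities $r_1,\dots,r_h$, and put $\ell_{h+1}=2$. Take $k=g$. Then $I_+$ consists of $g$ and the even numbers below it, and $I_-$ consists of $g$ and the odd numbers below it. Define
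\[
m_{2i-2}=r_i\quad(1\le i\le h),\qquad n_{2i-1}=\ell_i-\ell_{i+1}\quad(2i-1<g),\qquad m_g=n_g=2 .
\]
By our choice of $g$, all these entries are positive. For either parity of $g$ we have $\sum_{j>2i-2}n_j=\ell_i$, and hence
\[
\sum_{i<j}m_in_j=\sum_ir_i\ell_i=N .
\]

By Proposition~\ref{prop:period} there are $e\in M_{g,g}$ and $s_0,t_0>0$ with $s_0a=m$ and $t_0b=n$. Since $m_g$ and $n_g$ are even, the rectangular lattice $s_0\Z\times t_0\Z$ lies in $\Lambda(X(e))$. By Proposition~\ref{prop:area}, a corresponding torus has area $4\pi(N+4\theta)$ with $0<\theta<1$.

The curve determines $g$, $[m]$ and $[n]$. The normalisation $m_g=n_g=2$ then determines $m$ and $n$, and so the partition.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:main}]
For odd $g=2h-1$, take the parts $2,3,\dots,h+1$. Then $8N=(g+1)(g+7)$, and the area is less than
\[
\tfrac\pi2(g^2+8g+39)<\tfrac\pi2(g+6)^2 .
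\]
For even $g=2h$, take the parts $3,4,\dots,h+2$. Then $8N=g(g+10)$, and the area is less than
\[
\tfrac\pi2(g^2+10g+32)<\tfrac\pi2(g+6)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Deleting the parts equal to $1$ identifies the partitions of $N$ with the partitions of the integers $0,\dots,N$ into parts of size at least $2$. So Theorem~\ref{thm:part} gives $p(N)$ different curves. Their branch points in $\C^*$ are all negative, so no two of the curves are related by $x\mapsto\pm x$ or $x\mapsto\pm\bar x$. The last assertion follows from the asymptotic formula $\log p(N)\sim\pi\sqrt{2N/3}$ of Hardy and Ramanujan~\cite{HR}.
\end{proof}

\section{The Lower Bound}

Let $U$ be a real-valued, real-analytic function on a torus $\C/\Gamma$. Consider the Dirac equation
\begin{equation}\label{eq:dirac}
\mathcal D\phi:=(\bar\partial\phi_1+U\phi_2,\ \partial\phi_2-U\phi_1)=0 .
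\end{equation}
It is elliptic, so its solutions are real-analytic. They are preserved by the antilinear map $\qj\phi=(-\bar\phi_2,\bar\phi_1)$. Since $\qj^2=-1$, a finite-dimensional $\qj$-invariant space of solutions has even complex dimension. All dimensions below are complex.

\begin{thm}\label{thm:dirac}
If the space of $\Gamma$-periodic solutions of \eqref{eq:dirac} has dimension $2d$, then
\[
\int_{\C/\Gamma}U^2\,dA\ge\frac\pi2\,d(d-1).
\]
\end{thm}

The corresponding estimate in \cite{FLPP} has leading term $\frac\pi4d^2$. We may assume $d\geq 2$, and the theorem is then an immediate consequence of Lemmas~\ref{lem:V} and~\ref{lem:pl}.

\subsection{Solutions of Polynomial Growth}

\begin{lemma}\label{lem:V}
There is a finite-dimensional space $V$ of solutions of \eqref{eq:dirac} on $\C$ such that:
\begin{enumerate}
\item $V$ is invariant under $\qj$ and under translation by $\Gamma$, and these translations act unipotently;
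\item every element of $V$ vanishes at $0$;
\item $\dim V\ge d(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of smooth periodic maps $\C\to\C^2$. Let $\mathcal P_n$ be the space of polynomials in $\z,\bar\z$ of degree less than $n$. A polynomial that vanishes on a translate of $\Gamma$ is zero. So multiplication identifies $\mathcal C\otimes\mathcal P_d$ with a space of maps $\C\to\C^2$.

On this space $\mathcal D$ acts as $\mathcal D\otimes1$ plus a zeroth order term that lowers the polynomial degree. It is thus an elliptic system on the torus, with the symbol of a sum of copies of $\bar\partial\oplus\partial$. In particular it has index zero, as does $\mathcal D$ on $\mathcal C$.

The space $\mathcal P_d/\mathcal P_{d-1}$ has dimension $d$. On the quotient $\mathcal C\otimes(\mathcal P_d/\mathcal P_{d-1})$ our operator is a sum of $d$ copies of $\mathcal D$, so its cokernel there has dimension $2d^2$. The cokernel on $\mathcal C\otimes\mathcal P_d$ surjects onto this one. Since the index is zero, the kernel $K$ of $\mathcal D$ on $\mathcal C\otimes\mathcal P_d$ satisfies
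\[
2d^2\le\dim K<\infty .
\]

The restriction to $\Gamma$ of an element of $K$ agrees with an element of $\C^2\otimes\mathcal P_d$, a space of dimension $d(d+1)$. Hence
\[
V=\{\phi\in K:\phi|_\Gamma=0\}
\]
has dimension at least $2d^2-d(d+1)=d(d-1)$. It is invariant under $\qj$ and $\Gamma$. For $\gamma\in\Gamma$, the map $\phi\mapsto\phi(\cdot+\gamma)-\phi$ lowers the polynomial degree, so it is nilpotent.
\end{proof}

The next lemma is a special case of the Pl\"ucker inequality of \cite{FLPP}, in the version with monodromy from \cite[Appendix]{BLPP}. We give a direct proof.

\begin{lemma}\label{lem:pl}
If a space $V$ of solutions has dimension $2N>0$ and satisfies (1) and (2) of Lemma~\ref{lem:V}, then $\int_{\C/\Gamma}U^2\,dA\ge\pi N$.
\end{lemma}

\begin{proof}
Define
\[
\ev_n(\z):V\to\C^{2n},\qquad\phi\mapsto\big(\partial^i\phi_1(\z),\ \bar\partial^i\phi_2(\z)\big)_{0\le i<n}.
\]
By \eqref{eq:dirac}, these entries determine all the derivatives of $\phi$ at $\z$ of order less than $n$. So the kernel $K_n(\z)$ consists of the elements of $V$ that vanish to order at least $n$ at $\z$. It is $\qj$-invariant, and hence $K_{n+1}(\z)$ has codimension $0$ or $2$ in $K_n(\z)$.

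Let $W=\det\ev_N$, computed in a basis made up of pairs $\phi,\qj\phi$. The matrix consists of blocks
$\left(\begin{smallmatrix}A&-\bar B\\ B&\bar A\end{smallmatrix}\right)$,
so $W$ is real. Translations act on $V$ with determinant one, so $W$ is $\Gamma$-periodic. We establish three properties of $W$.

\medskip\noindent
(a) \emph{$W$ is not identically zero.} Choose a disc on which $K_0,\dots,K_N$ have constant dimension. Suppose that $K_n=K_{n+1}$ on this disc for some $n<N$. The derivatives of the rows of $\ev_n$ are combinations of the rows of $\ev_{n+1}$. Differentiating the equation $\ev_nv=0$ for a smooth section $v$ of $K_n$ therefore shows that the derivatives of $v$ lie in $K_n$. Thus $K_n$ is a constant subspace of $V$.

The elements of this subspace lie in $K_{n+1}\subset K_1$, so they vanish on the disc, and hence everywhere. This contradicts $\dim K_n\ge2N-2n>0$. The dimension therefore drops by two at each step, and $K_N=0$ on the disc.

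\medskip\noindent
(b) \emph{$W=O(|\z|^{2N})$ at $0$.} Since $K_1(0)=V$, we have $\dim K_l(0)\ge2N-2(l-1)$. So $V$ has a basis whose $(2l-1)$th and $2l$th members vanish to order at least $l$, for $l=1,\dots,N$. Their derivatives of order $i$ are $O(|\z|^{l-i})$. Every term of the determinant then vanishes to order at least
\[
2\sum_{l=1}^Nl-2\sum_{i=0}^{N-1}i=2N .
\]

\medskip\noindent
(c) \emph{$\partial\bar\partial\log|W|\ge-U^2$ wherever $W\ne0$.} On this set there are unique smooth functions $\alpha_i,\beta_i$ such that, for all $\phi\in V$,
\begin{equation}\label{eq:rel}
\partial^N\phi_1=\sum_{i<N}\big(\alpha_i\,\partial^i\phi_1+\beta_i\,\bar\partial^i\phi_2\big).
\end{equation}
Applying this to $\qj\phi$ and conjugating gives
\begin{equation}\label{eq:rel2}
\bar\partial^N\phi_2=\sum_{i<N}\big(\bar\alpha_i\,\bar\partial^i\phi_2-\bar\beta_i\,\partial^i\phi_1\big).
\end{equation}
By \eqref{eq:dirac}, $\partial\bar\partial^i\phi_2=\bar\partial^i(U\phi_1)$ is a combination of $\phi_1$ and the $\bar\partial^l\phi_2$ with $l<i$. Differentiating the determinant row by row, we therefore find that $\partial W=\alpha_{N-1}W$.

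Similarly, $\bar\partial\partial^i\phi_1=-\partial^i(U\phi_2)$ is a combination of $\phi_2$ and the $\partial^l\phi_1$ with $l<i$. For $i\ge1$, the coefficient of $\partial^{i-1}\phi_1$ in it is $-U^2$. Apply $\bar\partial$ to \eqref{eq:rel}, substitute \eqref{eq:rel2}, and compare the coefficients of $\partial^{N-1}\phi_1$. This gives
\[
-U^2=\bar\partial\alpha_{N-1}-|\beta_{N-1}|^2 .
\]
Since $W$ is real, $\partial\bar\partial\log|W|=\bar\partial\alpha_{N-1}=|\beta_{N-1}|^2-U^2$, which proves (c).

\medskip
Locally, choose a smooth real function $v$ with $\partial\bar\partial v=U^2$. The function $\log|W|+v$ is upper semicontinuous, and by (c) it is subharmonic wherever it is finite. It is therefore subharmonic everywhere. By (a) and analyticity, it is not identically $-\infty$ on any open set.

Hence the distribution $\partial\bar\partial\log|W|+U^2$ is a non-negative measure on the torus, and its total mass is $\int U^2dA$. By (b), and since $\partial\bar\partial\log|\z|^2=\pi\delta_0$, this measure has an atom of mass at least $\pi N$ at $0$.
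\end{proof}

\subsection{Application to Minimal Tori}

Equation \eqref{eq:lax1} is the Dirac equation with $U=e^{-u}$, and it does not involve $x$. The following count is that of \cite{FLPP}. We include a proof that covers singular spectral curves.

\begin{lemma}\label{lem:count}
For a minimal torus of spectral genus $g$, equation \eqref{eq:lax1} has at least $2g+4$ linearly independent solutions that are periodic under $2\Gamma$.
\end{lemma}

\begin{proof}
A solution of \eqref{eq:lax1} is determined by its first component, since $\phi_2=-e^u\bar\partial\phi_1$. If it also solves \eqref{eq:lax2}, then
\begin{equation}\label{eq:L}
L\phi_1=x\phi_1,\qquad\text{where }L=\bar\partial^2+2u_{\bar\z}\bar\partial .
\end{equation}
At each of $x=1$ and $x=-1$ the holonomy is $\pm I$, so each gives two independent $2\Gamma$-periodic solutions.

Now let $\alpha$ be a zero of $Q$ of order $r$, and use the notation of \eqref{eq:xi}. Choose $v_0$ with $\xi(\alpha)v_0\ne0$, and put $v(x)=\xi(x)v_0$. We have
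\[
\xi v=-(\det\xi)\,v_0,\qquad t_\gamma^2+s_\gamma^2\det\xi=1 .
\]
It follows that $H_{2\gamma}v=H_\gamma^2v\equiv v$ modulo $(x-\alpha)^r$.

Let $\phi(\z;x)$ be the solution of \eqref{eq:lax1} and \eqref{eq:lax2} with $\phi(0;x)=v(x)$. Its first $r$ Taylor coefficients at $x=\alpha$ are then $2\Gamma$-periodic solutions of \eqref{eq:lax1}, and the first of them is non-zero. By \eqref{eq:L}, their first components form a Jordan chain of length $r$ for $L$ with eigenvalue $\alpha$.

The polynomial $Q$ has $2g$ zeros, counted with multiplicity, and none of them is $\pm1$. Generalised eigenspaces of $L$ with different eigenvalues are independent. We have therefore found $2g+4$ independent solutions.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dirac} on the fourfold cover $\C/2\Gamma$, with $U=e^{-u}$. By Lemma~\ref{lem:count} we have $d\ge g+2$. So by \eqref{eq:area},
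\[
\Area(f)=\int_{\C/2\Gamma}e^{-2u}\,dA\ge\frac\pi2\,(g+1)(g+2).\qedhere
\]
\end{proof}

On the fourfold covers of the tori constructed for Theorem~\ref{thm:main}, we have $d\ge g+2$ and $\int U^2dA<\frac\pi2(g+6)^2$. The constant $\pi/2$ in Theorem~\ref{thm:dirac} is therefore also best possible.

\end{document}
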